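\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheoremstyle{para}{9pt}{4pt}{}{}{\bfseries}{}{.5em}%
 {\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}

\title{Almost smooth counterexamples to the Hasse principle over $\bZ$}
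\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G12; Secondary 11G35, 14J20, 14J26.}
\keywords{Hasse principle, good reduction, conic bundle, node, zero-cycle}

\begin{document}

\begin{abstract}
It is an open question whether smooth proper $\bZ$-schemes satisfy the Hasse principle. We show that the principle fails once smoothness is given up at finitely many closed points. We exhibit a counterexample that is regular, projective, and smooth over $\bZ$ except at four nodes, and another one, a proper algebraic space, that is smooth over $\bZ$ except at a single closed point. Both are families of surfaces with no zero-cycle of degree $1$. The second is optimal in this respect, because we prove that every smooth proper family of surfaces over $\bZ$ has such a cycle. Over every number ring and in every relative dimension $\ge 2$, we also construct projective counterexamples whose geometric fibers are smooth or have a single node. The question for rational points on everywhere smooth schemes remains open.
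\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{pp}[The Hasse principle for smooth $\bZ$-schemes]\label{question}
Poonen asked in \cite{Poo09} whether every nonempty smooth proper $\bZ$-scheme has a section. Buzzard answered that the quadric of the $E_8$ lattice does not, since it has no real point. This leaves the following question, raised by Dalawat \cite{Dal10}:
\[
\text{If a smooth proper $\bZ$-scheme has points over $\bR$ and over every $\bQ_p$, does it have a $\bQ$-point?}
\]
Over a general number ring, a nonzero element of the Tate--Shafarevich group of an abelian scheme gives a negative answer. Over $\bZ$ this source is unavailable, as there are no nonzero abelian schemes \cite{Fon85}. Indeed, few smooth proper $\bZ$-schemes are known at all: their Hodge numbers are constrained by the theorems of Abrashkin and Fontaine \cite{Abr90,Fon93}, and Schr\"oer \cite{Sch23} has excluded Enriques surfaces. The survey \cite{BMP26} describes the situation for surfaces.
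\end{pp}

\begin{pp}[How far from smooth must a counterexample be?]
The evident models of the classical counterexamples are very singular. For instance, Selmer's curve $3x^3+4y^3+5z^3=0$ is nonreduced modulo $3$, and Iskovskikh's surface \cite{Isk71}
\[
u^2+v^2=(3-x^2)(x^2-2)
\]
is nonreduced modulo $2$. One may therefore hope that the Hasse principle holds as soon as all the reductions are mildly singular. We show that this is not so, even if the nonsmooth locus is finite and consists of nodes. We are not aware of earlier examples with such control at every prime.
\end{pp}

\begin{thm}[Propositions \ref{hasse} and \ref{nodes}]\label{thm-four}
The smooth projective conic bundle over $\bP^1_\bQ$ with the affine equation
\[
u^2-uv+v^2=(x^2-3)(4+x-2x^2)
\]
has points everywhere locally but has no zero-cycle of degree $1$. It has a regular projective model over $\bZ$ that is smooth away from four closed points, each of which is a node of its fiber.
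\end{thm}

With algebraic spaces, one can come as close to smoothness as is possible without attaining it.

\begin{thm}[\S\ref{proof-one}]\label{thm-one}
The smooth projective conic bundle over $\bP^1_\bQ$ with the affine equation
\[
u^2+v^2=(x^2-8)\bigl(2-(2x-3)^2\bigr)
\]
has points everywhere locally but has no zero-cycle of degree $1$. It is the generic fiber of
\begin{enumerate}[label={\upshape(\alph*)}]
\item a regular, proper, flat algebraic space over $\bZ$ that is smooth away from four nodes, all of which lie in characteristic $2$; and also of
\item a proper, flat algebraic space over $\bZ$ that is smooth away from a single closed point.
\end{enumerate}
\end{thm}

The last point cannot be removed, for this surface or for any other surface without a zero-cycle of degree $1$. Indeed, the zero-cycle version of the question of \S\ref{question} has a positive answer in relative dimension $2$, even with no local hypothesis.

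\begin{thm}[\S\ref{proof-index}]\label{thm-index}
If $X$ is a nonempty smooth proper algebraic space over $\bZ$ of relative dimension $2$, then $X_\bQ$ has a zero-cycle of degree $1$.
\end{thm}

Thus, among the proper flat families of surfaces over $\bZ$ whose generic fiber is smooth and violates the Hasse principle for zero-cycles of degree $1$, the least possible number of nonsmooth points is exactly one. For rational points, we show that nodal counterexamples are special neither to surfaces nor to $\bQ$. In particular, no lower bound on the codimension of the nonsmooth locus implies the Hasse principle.

\begin{thm}[\S\ref{proof-all}]\label{thm-all}
For every number field $K$ and every $n\ge 2$, there is a projective flat $\cO_K$-scheme $X$ of relative dimension $n$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item $X_K$ is smooth and geometrically connected, has points everywhere locally, and has no $K$-point;
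\item every geometric fiber of $X$ has at most one singular point, and this point is a node.
\end{enumerate}
\end{thm}

\begin{pp}[What remains open]
We do not answer the question of \S\ref{question} itself. We also do not know whether Theorem~\ref{thm-one}~(b) has an analogue for schemes, or whether four is the least number of nodes possible in Theorem~\ref{thm-four}.
\end{pp}

\begin{pp}[The method and its antecedents]
Our two surfaces have the shape studied by Iskovskikh and by Colliot-Th\'el\`ene, Coray, and Sansuc \cite{CCS80}, and we use the same quaternion class. We choose the coefficients so that this class is trivial at all the $p$-adic points and nontrivial at all the real ones. The obstruction is then carried by the real place alone, as in Harari's example \cite{Har96}, and no fiber needs to degenerate badly. To pass to Theorem~\ref{thm-one}, we apply the small resolution of Atiyah \cite{Ati58} (see also \cite{Art74}) and the classical degeneration to the cone over a hyperplane section (see \cite{Pin74}).

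Theorem~\ref{thm-index} rests on a study of the Picard scheme, as does \cite{Sch23}. This scheme is known to be constant if $H^2(\cO)$ vanishes on every closed fiber \cite{BMP26}. We avoid this hypothesis by treating only the $2$- and the $3$-primary torsion. Theorem~\ref{thm-all} combines the Godeaux--Serre construction \cite{Ser58} with Poonen's Bertini theorem \cite{Poo04} and a sieve that goes back to Ekedahl \cite{Eke91}.
\end{pp}

\begin{pp}[Notation and conventions]\label{conv}
A point of an $n$-dimensional variety over a field $k$ is a \emph{node} if, over $\ov k$, the completed local rings above it have the form $\ov k[[t_0,\dots,t_n]]/(f)$, where $f$ has order $2$ and its quadratic part defines a smooth quadric in $\bP^n$. A variety over a number field has \emph{points everywhere locally} if it has a point over every completion, the archimedean ones included. We write $(a,b)$ for the Brauer class of a quaternion algebra.

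By \emph{Poonen's theorem} we mean the following consequence of \cite[Thm.~1.2]{Poo04}. Let $W\subset\bP^N_{\bF_q}$ be a finite subscheme and let $V\subset \bP^N_{\bF_q}$ be a smooth locally closed subscheme disjoint from $W$. In every large enough degree there is a hypersurface that is transversal to $V$ and whose equation has a prescribed restriction to $W$. Here, on each component of $W$, we dehomogenize by the first coordinate that is invertible there.
\end{pp}

\section{Two conic bundles over $\bP^1_\bZ$}\label{sec-conic}

This section is devoted to the surfaces of Theorems \ref{thm-four} and \ref{thm-one}, which we treat in parallel. After writing down integral equations in \S\ref{models}, we verify the failure of the Hasse principle in Proposition~\ref{hasse} and locate the singularities in Proposition~\ref{nodes}.

\begin{pp}[The quadratic forms]\label{forms}
For $\delta\in\{3,4\}$, we define binary forms by the following table.
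\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & \delta=3 & \delta=4\\ \hline
N & u^2-uv+v^2 & u^2+v^2\\
P_1 & x^2-3y^2 & x^2-8y^2\\
P_2 & -2x^2+xy+4y^2 & -4x^2+12xy-7y^2\\
\ell_1,\ \ell_2 & x,\ \ x-y & x,\ \ y\\
R & -x^4+x^3y+3x^2y^2-xy^3-4y^4 & -x^4+3x^3y+6x^2y^2-24xy^3+14y^4
\end{array}
\]
We set $m:=\ell_1\ell_2$. Expansion gives
\begin{equation}\label{cong}
P_i\equiv \ell_i^2 \pmod \delta \qquad\text{and}\qquad P_1P_2=m^2+\delta R,
\end{equation}
as well as
\begin{equation}\label{neg}
3P_1+2P_2=-(x-y)^2 \ \text{ if } \delta=3,\qquad P_1+P_2=-3\bigl((x-2y)^2+y^2\bigr)\ \text{ if } \delta=4.
\end{equation}
If $\delta=3$, the discriminants of $P_1$ and $P_2$ are $12$ and $33$. The element $P_2(\sqrt3,1)=-2+\sqrt3$ is a unit, so $P_1$ and $P_2$ have no common zero on $\bP^1_\bZ$.

If $\delta=4$, both discriminants are $32$, and the resultant is the norm of $P_2(\sqrt8,1)=-39+12\sqrt8$, which is $3^2\cdot 41$. Modulo $3$ we have $P_1\equiv-P_2\equiv x^2+y^2$, and modulo $41$ the two forms are not proportional. Their common zeros on $\bP^1_\bZ$ are therefore two closed points, with residue fields $\bF_9$ and $\bF_{41}$. Both fields contain a square root of $-1$.
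\end{pp}

\begin{pp}[The schemes $X_\delta$]\label{models}
Let $\bP$ be the $\bP^2$-bundle over $\bP^1_\bZ$ that is the quotient of $(\bA^2\setminus 0)\times(\bA^3\setminus 0)$ by the action
\[
(\lambda,\mu)\cdot(x,y;\,u,v,w)=(\lambda x,\lambda y;\,\lambda^2\mu u,\lambda^2\mu v,\mu w)
\]
of $\bG_m^2$. We let $X_\delta\subset\bP$ be the zero scheme of
\[
q:=N(u,v)+m\,uw-R\,w^2.
\]
It is projective over $\bZ$, and it is flat because $q$ is nonzero modulo every prime. Let $\omega$ and $i$ be primitive third and fourth roots of unity, and set
\[
z:=mw+(1-\omega)(u+\omega v)\ \text{ if }\delta=3,\qquad z:=mw+2(u+iv)\ \text{ if }\delta=4.
\]
In both cases $z\ov z=m^2w^2+\delta\,(N+muw)$, so \eqref{cong} gives
\begin{equation}\label{norm}
\delta\, q=z\ov z-P_1P_2\,w^2 .
\end{equation}
Over the \'etale cover $\bZ[\frac13,\omega]$ of $\bZ[\frac13]$ (resp., $\bZ[\frac12,i]$ of $\bZ[\frac12]$), the forms $z,\ov z,w$ are coordinates on the fibers of $\bP$. Consequently, in every characteristic that does not divide $\delta$,
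\begin{equation}\label{singloc}
\text{the singular points of the fiber of $X_\delta$ are the points $z=\ov z=0$ over the multiple zeros of $P_1P_2$.}
\end{equation}
In particular, $(X_3)_\bQ$ and $(X_4)_\bQ$ are smooth. By \eqref{norm}, they are the surfaces of Theorems~\ref{thm-four} and~\ref{thm-one}.
\end{pp}

\begin{lemma}\label{conics}
The morphism $X_\delta\to\bP^1_\bZ$ is smooth over the locus where $P_1P_2$ is invertible.
\end{lemma}

\begin{proof}
Away from $\delta$, this follows from \eqref{norm}. In the characteristic that divides $\delta$, the locus in question is $m\neq0$. If $\delta=3$, then modulo $3$
\begin{equation}\label{mod3}
q\equiv s^2+muw-Rw^2,\qquad\text{where } s:=u+v.
\end{equation}
If $\delta=4$, then modulo $2$
\begin{equation}\label{mod2}
q\equiv s^2+xy\,tw,\qquad\text{where } t:=u+x^2w \ \text{ and }\ s:=t+v.
\end{equation}
Both conics are smooth when $m\ne0$.
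\end{proof}

\begin{prop}\label{hasse}
For $\delta\in\{3,4\}$, the surface $(X_\delta)_\bQ$
\begin{enumerate}[label={\upshape(\alph*)}]
\item has points everywhere locally;
\item has no point over any number field of odd degree, so has no zero-cycle of degree $1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The point $z=\ov z=0$ over a real zero of $P_1$ is real. The value of $P_1P_2$ at $(1,0)$ is $-2$ or $-4$. Thus, for odd $p$, the fiber over $(1:0)$ is a smooth conic over $\bZ_p$ by Lemma~\ref{conics}, and hence has a $\bZ_p$-point. For $p=2$ and $\delta=4$, the same argument applies to $(1,1)$, where the value is $-7$. For $p=2$ and $\delta=3$, the form $P_2\equiv xy \pmod 2$ has a zero over $\bQ_2$, and we take the point $z=\ov z=0$ over it.

(b) Suppose that $X_\delta$ has a point $(x,y;u,v,w)$ over a number field $F$ of odd degree. Since $N$ is anisotropic over $F$, we have $w\neq0$. The elements $a_j:=P_j(x,y)$ for $j=1,2$ are not both zero and, by \eqref{norm}, their product is a norm from $F(\sqrt{-\delta})$. Therefore, the class
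\[
\alpha:=(-\delta,a_j)\in\Br(F)
\]
does not depend on the choice of a $j$ with $a_j\ne0$. It is also unaffected by scaling $(x,y)$. We compute it at each place $\nu$ of $F$. If $\nu$ is finite, we scale $(x,y)$ to be a primitive vector over $\cO_\nu$.

\emph{The case when $\nu$ is finite and $\nu\nmid\delta$.} The algebra $F_\nu(\sqrt{-\delta})$ is unramified, so $\alpha_\nu=0$ if some $a_j$ is a unit. Otherwise $(x:y)$ reduces to a common zero of $P_1$ and $P_2$. By \S\ref{forms}, in this case $\delta=4$ and $-1$ is a square in the residue field, hence also in $F_\nu$. So again $\alpha_\nu=0$.

\emph{The case $\nu\mid\delta$.} Some $\ell_j(x,y)$ is a unit, and \eqref{cong} gives $\alpha_\nu=(-\delta,1+\delta c)$ with $c\in\cO_\nu$. If $\delta=3$, then $1+3c$ is a square. If $\delta=4$, then $F_\nu(\sqrt{1+4c})$ is unramified, being generated by a root of $T^2+T-c$, so the unit $-1$ is a norm from it. In both cases $\alpha_\nu=0$.

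\emph{The case when $\nu$ is real.} Here $a_1a_2\ge0$. If one $a_j$ were positive, the other would be nonnegative, which would contradict \eqref{neg}. Thus every nonzero $a_j$ is negative, and $\alpha_\nu\ne0$.

By the reciprocity law, $F$ has an even number of real places. This is impossible, since $[F:\bQ]$ is odd.
\end{proof}

We turn to the singularities. Part (a) below completes the proof of Theorem~\ref{thm-four}.

\begin{prop}\label{nodes}\hfill
\begin{enumerate}[label={\upshape(\alph*)}]
\item The scheme $X_3$ is regular. It is $\bZ$-smooth away from four closed points, which are nodes in characteristics $2$, $3$, $3$, and $11$.
\item The fiber $(X_4)_{\bF_2}$ has exactly four singular points. They are nodes, and $X_4$ is regular at them. The only other nonsmooth points of $X_4$ are the two closed points given by $z=\ov z=P_1=P_2=0$.
\end{enumerate}
\end{prop}

\begin{proof}
A hypersurface in a smooth $\bZ_p$-scheme is regular at the reduction of a $\bZ_p$-point of this scheme if the value of its equation at the $\bZ_p$-point has valuation $1$. We use this to check regularity.

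(a) By \S\ref{forms}, in characteristics other than $3$ the only multiple zeros of $P_1P_2$ are $(1:1)$ modulo $2$ and $(3:1)$ modulo $11$. They are double zeros, so, by \eqref{norm} and \eqref{singloc}, each gives one singular point, with geometric local equation $z\ov z=t^2\cdot(\text{unit})$. These are nodes. At $z=\ov z=0$, $w=1$, the equation \eqref{norm} takes the values
\[
-P_1P_2(1,1)=6\qquad\text{and}\qquad -P_1P_2(3,1)=66,
\]
so $X_3$ is regular at both nodes.

In characteristic $3$, by Lemma~\ref{conics}, a singular point lies over $(0:1)$ or $(1:1)$. There $R$ takes the values $-4$ and $-2$, which are units, so \eqref{mod3} forces $s=w=0$. On the chart $u=y=1$, the functions $s,w,m$ are local coordinates at these two points, and the equation reads $s^2+w(m-Rw)=0$. Both points are therefore nodes. Regularity follows because $q=3$ at $(u,v,w)=(1,-1,0)$.

(b) By \eqref{mod2}, the singular locus in characteristic $2$ is $s=xy=tw=0$. It consists of four points, each with a local equation of the form $s^2+t_1t_2=0$. These nodes are the reductions of
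\[
(0,1;\,1,1,0),\qquad (1,0;\,1,1,0),\qquad (0,1;\,0,0,1),\qquad (1,0;\,1,0,1),
\]
where $q$ takes the values $2$, $2$, $-14$, and $2$. In odd characteristic both $P_j$ are separable, so the last claim follows from \eqref{singloc} and \S\ref{forms}.
\end{proof}

\section{Removing all the singular points but one}

We now modify $X_4$ without changing its generic fiber. The two singular points of odd characteristic admit small resolutions, at the cost of leaving the category of schemes. The four nodes in characteristic $2$ may then be traded for the vertex of a cone.

\begin{prop}\label{small}
There are an algebraic space $\widetilde X_4$ that is smooth over $\bZ[\frac12]$ and a proper morphism $\widetilde X_4\to X_4$ that is an isomorphism away from the two nonsmooth points of odd characteristic.
\end{prop}

\begin{proof}
Let $a$ be one of these points. Its residue field is $\bF_9$ or $\bF_{41}$, so $a$ lifts to a point $a'$ of $X_4\otimes\bZ[\frac12,i]$ with the same residue field. Choose an affine open neighborhood $V$ of $a'$ in the chart $y=w=1$ whose only nonsmooth point is $a'$. Then $V\to X_4$ is \'etale, its fiber over $a$ is $a'\cong a$, and $V$ has the equation $z\ov z=P_1P_2$.

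Let $\widetilde V\to V$ be the blowup of the ideal $(z,P_1)$. This ideal is invertible wherever one of $z,\ov z,P_1,P_2$ is a unit, so the blowup is an isomorphism away from $a'$. Its two charts $z=P_1r$ and $P_1=zr'$ are open in the hypersurfaces
\[
r\,\ov z=P_2(x,1)\qquad\text{and}\qquad r'z=P_1(x,1)
\]
of $\bA^3_{\bZ[1/2,\,i]}$. These are smooth because the discriminants of the $P_j$ are units.

The diagonal is open and closed in $V\times_{X_4}V$, and its complement lies over $X_4\setminus\{a\}$. Hence $\widetilde V\to V$ and the identity of $X_4\setminus\{a\}$ carry a canonical descent datum for the \'etale cover $V\sqcup(X_4\setminus\{a\})\to X_4$. \'Etale descent is effective for algebraic spaces, and properness descends. It remains to repeat the construction at the other point.
\end{proof}

\begin{lemma}\label{cone}
Let $Y$ be a projective flat $\bZ[\frac1M]$-scheme, and let $p\nmid M$ be a prime for which $Y_{\bF_p}$ has only finitely many nonsmooth points. There is a projective flat $\bZ[\frac1M]$-scheme $Y'$ with $Y'[\frac1p]\cong Y[\frac1p]$ such that $Y'_{\bF_p}$ has at most one nonsmooth point.
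\end{lemma}

\begin{proof}
Fix a projective embedding of $Y$. By Poonen's theorem, there is a hypersurface over $\bF_p$ that misses the nonsmooth points of $Y_{\bF_p}$ and is transversal to its smooth locus. Let $t_0$ be an integral lift of its equation, and let $t_1,\dots,t_r$ be the monomials of the same degree. We define $Y'\subset\bP^r_{\bZ[1/M]}$ to be the schematic closure of $Y[\frac1p]$ embedded by
\[
(t_0/p:t_1:\dots:t_r).
\]
It is projective and flat. For $j\ge1$, let $A_j$ be the coordinate ring of the open $\{t_j\neq0\}$ of $Y$, and set $g:=t_0/t_j$. The coordinate ring of the corresponding open of $Y'$ is the subring $A_j[g/p]\subset A_j[1/p]$. By the choice of $t_0$, the element $g$ is a nonzerodivisor modulo $p$, so this subring is $A_j[T]/(pT-g)$. Its reduction modulo $p$ is the polynomial ring in $T$ over $A_j/(p,g)$, which is smooth over $\bF_p$. The only point of $\bP^r_{\bF_p}$ outside these opens is $(1:0:\dots:0)$.
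\end{proof}

\begin{pp}[Proof of Theorem \ref{thm-one}]\label{proof-one}
The claims about the generic fiber are in Proposition~\ref{hasse}. By Propositions~\ref{nodes}~(b) and~\ref{small}, the algebraic space $\widetilde X_4$ is as required in (a). Its restriction $Y$ to $\bZ[\frac1{3\cdot41}]$ agrees with that of $X_4$, so is a projective scheme. For (b), we apply Lemma~\ref{cone} to $Y$ with $p=2$ and glue the resulting $Y'$ to $\widetilde X_4[\frac12]$ along $Y[\frac12]$. \qed
\end{pp}

\section{Zero-cycles on smooth surfaces over $\bZ$}

Our aim here is Theorem~\ref{thm-index}. Noether's formula will supply a zero-cycle of degree $12$, so the task is to find one of degree prime to $6$. We obtain it by intersecting two line bundles, whose existence over $\bQ$ is the main point.

\begin{pp}[The setup]\label{setup}
Let $f\colon X\to\Spec\bZ$ be a nonempty, connected, smooth, proper algebraic space of relative dimension $2$. Its Stein factorization is \'etale over $\bZ$, so, by Minkowski's theorem, the fibers of $f$ are geometrically connected. They are smooth proper surfaces, and hence are projective schemes. We use the following results of Fontaine and Abrashkin.
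\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{F1} We have $H^1(X_\bQ,\cO)=H^2(X_\bQ,\cO)=0$. For schemes, this is contained in \cite{Abr90} and \cite{Fon93}. The argument of \cite{Fon93} uses the model $X$ only to know that the $7$-adic cohomology of $X_{\ov\bQ}$ is unramified away from $7$ and crystalline at $7$. This also holds for algebraic spaces whose fibers are schemes, see \cite[\S2]{CLL19}.
\item\label{F2} For $p\in\{2,3\}$, every commutative finite flat $\bZ$-group of $p$-power order has a diagonalizable closed subgroup with constant quotient. See \cite[\S3.4]{Fon85}, and also \cite{Sch03}.
\end{enumerate}
The Picard functor $\Pic_{X/\bZ}$ is an algebraic space \cite[Thm.~7.3]{Art69}, and it is separated because $f$ has geometrically integral fibers. Since $f$ is smooth, every point of $\Pic_{X/\bZ}$ over a number field extends over the ring of integers. Thus the schematic closure in $\Pic_{X/\bZ}$ of a finite Galois-stable subset of $\Pic(X_{\ov\bQ})$ is finite flat over $\bZ$.

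By \ref{F1}, the group $\Pic(X_{\ov\bQ})$ is finitely generated. We write its torsion subgroup as $T=T'\oplus T''$, where $\#T'$ divides a power of $6$ and $c:=\#T''$ is prime to $6$.
\end{pp}

\begin{lemma}\label{constant}
The closure $G\subset\Pic_{X/\bZ}$ of $T'$ is a constant group scheme.
\end{lemma}

\begin{proof}
By \ref{F2}, applied to the primary parts of $G$, it suffices to rule out a closed immersion $\mu_p\hookrightarrow\Pic_{X/\bZ}$ with $p\in\{2,3\}$. By \cite[6.2.1]{Ray70}, we have
\[
R^1f_*(\bZ/p\bZ)\cong\mathcal{H}om(\mu_p,\Pic_{X/\bZ}),
\]
so such an immersion is a global section of the left side. The obstruction to lifting this section to $H^1(X,\bZ/p\bZ)$ lies in $H^2(\bZ,\bZ/p\bZ)$.

We claim that this group vanishes. Dirichlet characters realize any ramification prescribed at finitely many primes, so the localization sequence embeds it into $H^2(\bQ,\bZ/p\bZ)$. Its image consists of classes that are trivial at all the finite places. Such a class gives an element of $\Br(\bQ(\mu_p))[p]$ that is ramified at one place at most, so is zero. Since $[\bQ(\mu_p):\bQ]$ is prime to $p$, the claim follows.

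We obtain a $\bZ/p\bZ$-torsor $X'\to X$ that is nontrivial over $\ov\bQ$. Then $X'$ is again as in \S\ref{setup}, and \ref{F1} gives the contradiction
\[
1=\chi(X'_\bQ,\cO)=p\cdot\chi(X_\bQ,\cO)=p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lift}
For every $\lambda$ in the lattice $\Lambda:=\Pic(X_{\ov\bQ})/T$, the element $c\lambda$ is the class of a line bundle on $X$.
\end{lemma}

\begin{proof}
The Galois group of $\bQ$ acts on $\Lambda$ through a finite quotient. For every prime $\ell$, the lattice embeds into $H^2(X_{\ov\bQ},\bQ_\ell(1))$, which is unramified away from $\ell$. The action on $\Lambda$ is therefore unramified at every prime, so it is trivial.

It follows that the preimage of $\lambda$ in $\Pic(X_{\ov\bQ})$ is a Galois-stable coset of $T$. Multiplying it by $c$, we get a Galois-stable coset of $cT=T'$ that lies over $c\lambda$. Let $C\subset\Pic_{X/\bZ}$ be the closure of the latter. By flatness, addition and subtraction in $\Pic_{X/\bZ}$ restrict to morphisms $G\times C\to C$ and $C\times C\to G$, so $C$ is a $G$-torsor. By Lemma~\ref{constant}, it is finite \'etale over $\bZ$, so it has a section. Finally, every $\bZ$-point of $\Pic_{X/\bZ}$ comes from a line bundle because $H^2(\bZ,\bG_m)=0$.
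\end{proof}

\begin{pp}[Proof of Theorem \ref{thm-index}]\label{proof-index}
We may assume that $X$ is connected. By \ref{F1} and the exponential sequence, $\Lambda$ is the second integral cohomology group of $X(\mathbb{C})$ modulo torsion, so it is a nonzero unimodular lattice. Choose $\lambda,\lambda'\in\Lambda$ with $\lambda\cdot\lambda'=1$. By Lemma~\ref{lift}, the surface $X_\bQ$ has a zero-cycle of degree $c\lambda\cdot c\lambda'=c^2$. The Chern classes of its tangent bundle give a zero-cycle of degree $c_1^2+c_2=12\,\chi(X_\bQ,\cO)=12$. These two degrees are coprime. \qed
\end{pp}

\section{Nodal counterexamples in every dimension}

In this final section we prove Theorem~\ref{thm-all}. The counterexample will be a hypersurface in a quotient of a projective space by $\mu_p$. It carries a $\mu_p$-torsor, and we arrange that at one place no point has a fiber that could come from $\cO_K$. Throughout, we fix the number field $K$, the integer $n\ge2$, and a prime $p\ge n+2$. In particular, $p$ is odd.

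\begin{pp}[The ambient space]\label{ambient}
Let $\mu_p$ act on $\bP^{n+1}_{\cO_K}$ with weight $j$ on the coordinate $x_j$, for $0\le j\le n+1$, and let $Z$ be the quotient. The rings of invariants are spanned by monomials, so the formation of $Z$ commutes with base change. The weights are distinct modulo $p$, so the action is free on the complement $P$ of the $n+2$ coordinate sections. Let $e_0,\dots,e_{n+1}$ be the images of these sections in $Z$, and let $U\subset Z$ be their complement. Then
\[
P\to U
\]
is a $\mu_p$-torsor. Since $P$ is smooth over $\cO_K$ of relative dimension $n+1$, so is $U$ \cite[17.7.7]{EGA}.

The forms $x_j^p$ are invariant and have no common zero, so $\cO(p)$ descends to an ample line bundle on $Z$. We fix a power $e$ of $p$ for which the invariant monomials of degree $e$ define a closed immersion $Z\hookrightarrow\bP^N$.

For a power $d\ge e$ of $p$, let $\bA_d$ be the affine space over $\cO_K$ of those invariant forms of degree $d$ in which every $x_j^d$ has coefficient $1$. A point $f$ of $\bA_d$ defines a divisor $X_f\subset Z$ that misses the $e_j$. Thus $X_f$ is projective and flat over the base, lies in $U$, and carries the $\mu_p$-torsor
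\[
Y_f:=\{f=0\}\longrightarrow X_f,\qquad\text{with}\quad Y_f\subset\bP^{n+1}.
\]
A form of degree $d/e$ on $\bP^N$ that takes the value $1$ at every $e_j$, in the sense of \S\ref{conv}, pulls back to a point of $\bA_d$. We call a geometric point $f$ of $\bA_d$ \emph{bad} if $X_f$ has two distinct singular points or has a singular point that is not a node.
\end{pp}

\begin{lemma}\label{codim}
If $d$ is large, then there is a closed subscheme $\Sigma\subset\bA_d$ whose generic fiber has codimension $\ge2$ and that contains all the bad points outside finitely many closed fibers of $\bA_d\to\Spec\cO_K$.
\end{lemma}

\begin{proof}
Forms of degree $d/e$ on $\bP^N$ restrict surjectively to every finite subscheme of length at most $d/e$ \cite[Lem.~2.1]{Poo04}. Thus, for large $d$, the points of $\bA_d(\ov K)$ realize all $2$-jets at any one point of $U(\ov K)$, and all pairs of $1$-jets at any two distinct points. Being singular at two given points therefore has codimension $2(n+2)$, while the pairs of points vary in dimension $2(n+1)$. Being singular at a given point with degenerate quadratic part has codimension $n+3$, while the point varies in dimension $n+1$. Hence the bad locus has codimension $\ge2$ in $(\bA_d)_K$, and we let $\Sigma$ be its closure in $\bA_d$.

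The bad locus in $\bA_d$ is the image of two incidence schemes of finite type, so it is constructible. Its part outside $\Sigma$ is constructible and misses the generic fiber, so it lies in finitely many closed fibers.
\end{proof}

\begin{pp}[The obstructing place]\label{place}
By the Kummer sequence, the group $H^1(\cO_K,\mu_p)$ is finite. We may therefore choose a finite place $\nu_0\nmid p$ that splits completely in a finite extension of $K(\mu_p)$ that trivializes all its elements. Then
\begin{equation}\label{trivial}
\text{every $\mu_p$-torsor over $\cO_K$ becomes trivial over the residue field $\bF_{\nu_0}$.}
\end{equation}
Since $\bF_{\nu_0}$ contains the $p$-th roots of unity, it has an element $b$ that is not a $p$-th power. The image of $(1:b^{1/p}:0:\dots:0)$ is a point $u_{\nu_0}\in U(\bF_{\nu_0})$ over which the torsor $P\to U$ is nontrivial. We set $S:=\{\nu_0\}\cup\{\nu\mid p\}$ and, for $\nu\mid p$, let $u_\nu\in U(\bF_\nu)$ be the image of $(1:1:0:\dots:0)$.
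\end{pp}

\begin{lemma}\label{local}
If $d$ is large, then for every $\nu\in S$ there is an $f_\nu\in\bA_d(\bF_\nu)$ such that $X_{f_\nu}$ is smooth and $X_{f_\nu}(\bF_\nu)=\{u_\nu\}$.
\end{lemma}

\begin{proof}
Let $W\subset\bP^N_{\bF_\nu}$ be the union of the first infinitesimal neighborhood of $u_\nu$ in $U_{\bF_\nu}$ and all the other $\bF_\nu$-points of $Z$, the $e_j$ included. We prescribe a zero with nonzero differential at $u_\nu$ and the value $1$ at the other points, and apply Poonen's theorem to $V:=U_{\bF_\nu}\setminus W$.
\end{proof}

\begin{pp}[Proof of Theorem \ref{thm-all}]\label{proof-all}
Fix a power $d$ of $p$ to which Lemmas \ref{codim} and \ref{local} apply. Choose a finite set $S'\supset S$ of finite places such that, for every finite $\nu\notin S'$,
\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{S1} all the bad points of $(\bA_d)_{\bF_\nu}$ lie in $\Sigma$;
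\item\label{S2} $\bA_d\setminus\Sigma$ has an $\cO_\nu$-point;
\item\label{S3} every geometrically integral hypersurface of degree $d$ in $\bP^{n+1}_{\bF_\nu}$ has more than $p$ rational points.
\end{enumerate}
The last condition may be met by the Lang--Weil estimate. For $\nu\in S'\setminus S$, set $f_\nu:=\sum_j x_j^d$. Since $d$ is odd and invertible in $\bF_\nu$, the hypersurface $Y_{f_\nu}$ is smooth and contains $(1:-1:0:\dots:0)$. Thus, for every $\nu\in S'$, the scheme $X_{f_\nu}$ is smooth and has an $\bF_\nu$-point.

The complement of a closed subset of codimension $\ge 2$ in an affine space over $K$ satisfies strong approximation away from the archimedean places \cite[Prop.~3.6]{CX18}. The $\cO_\nu$-points of $\bA_d$ that reduce to $f_\nu$ are Zariski dense in the generic fiber, so they do not all lie in $\Sigma$. In view of \ref{S2}, we therefore find an $f\in\bA_d(\cO_K)$ that reduces to $f_\nu$ for $\nu\in S'$ and whose reduction lies outside $\Sigma$ for every finite $\nu\notin S'$. We claim that $X:=X_f$ is as required.

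\emph{The fibers.} The fibers over $S'$ are smooth, so, by properness and flatness, $X_K$ is smooth as well. It is geometrically connected because the hypersurface $(Y_f)_K$ is. The remaining fibers satisfy (ii) by \ref{S1}.

\emph{Local points.} For $\nu\in S'$, they exist by Hensel's lemma. For a finite $\nu\notin S'$, the map $Y_f\to X$ is \'etale of degree $p$ over $\cO_\nu$, so $(Y_f)_{\ov\bF_\nu}$ has at most $p$ singular points. A projective hypersurface of dimension $\ge2$ with finitely many singular points is integral. By \ref{S3}, the scheme $Y_f$ has a smooth $\bF_\nu$-point, so $Y_f$, and hence $X$, has a $K_\nu$-point. For archimedean $\nu$, we have $Y_f(K_\nu)\ne\emptyset$ because $d$ is odd.

\emph{Global points.} A $K$-point of $X$ would extend to an $\cO_K$-point, and the fiber of $Y_f\to X$ over it would be a $\mu_p$-torsor over $\cO_K$. By Lemma~\ref{local}, this point would reduce to $u_{\nu_0}$ at $\nu_0$. The torsor would then be nontrivial over $\bF_{\nu_0}$, which contradicts \eqref{trivial}. \qed
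\end{pp}

\begin{thebibliography}{BMP26}

\bibitem[Abr90]{Abr90} V.~A. Abrashkin, \emph{Modular representations of the Galois group of a local field, and a generalization of the Shafarevich conjecture}, Math. USSR-Izv. \textbf{35} (1990).

\bibitem[Art69]{Art69} M. Artin, \emph{Algebraization of formal moduli. I}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969.

\bibitem[Art74]{Art74} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974).

\bibitem[Ati58]{Ati58} M.~F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A \textbf{247} (1958).

\bibitem[BMP26]{BMP26} F. Bernasconi, G. Martin, and Zs. Patakfalvi, \emph{On surfaces with smooth projective models over $\bZ$}, arXiv:2601.13277.

\bibitem[CCS80]{CCS80} J.-L. Colliot-Th\'el\`ene, D. Coray, and J.-J. Sansuc, \emph{Descente et principe de Hasse pour certaines vari\'et\'es rationnelles}, J. Reine Angew. Math. \textbf{320} (1980).

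\bibitem[CLL19]{CLL19} B. Chiarellotto, C. Lazda, and C. Liedtke, \emph{A N\'eron--Ogg--Shafarevich criterion for K3 surfaces}, Proc. Lond. Math. Soc. \textbf{119} (2019).

\bibitem[CX18]{CX18} Y. Cao and F. Xu, \emph{Strong approximation with Brauer--Manin obstruction for toric varieties}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[Dal10]{Dal10} C.~S. Dalawat, \emph{Smooth proper schemes over $\bZ$ with points everywhere locally}, MathOverflow question, 2010.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[Eke91]{Eke91} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. \textbf{40} (1991).

\bibitem[Fon85]{Fon85} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\bZ$}, Invent. Math. \textbf{81} (1985).

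\bibitem[Fon93]{Fon93} J.-M. Fontaine, \emph{Sch\'emas propres et lisses sur $\bZ$}, Proceedings of the Indo-French Conference on Geometry (Bombay, 1989), Hindustan Book Agency, 1993.

\bibitem[Har96]{Har96} D. Harari, \emph{Obstructions de Manin transcendantes}, Number Theory (Paris, 1993--1994), London Math. Soc. Lecture Note Ser. \textbf{235}, 1996.

\bibitem[Isk71]{Isk71} V.~A. Iskovskikh, \emph{A counterexample to the Hasse principle for a system of two quadratic forms in five variables}, Mat. Zametki \textbf{10} (1971).

\bibitem[Pin74]{Pin74} H.~C. Pinkham, \emph{Deformations of algebraic varieties with $\bG_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Poo04]{Poo04} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004).

\bibitem[Poo09]{Poo09} B. Poonen, \emph{Smooth proper scheme over $\bZ$}, MathOverflow question, with an answer by K. Buzzard, 2009.

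\bibitem[Ray70]{Ray70} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[Sch03]{Sch03} R. Schoof, \emph{Abelian varieties over cyclotomic fields with good reduction everywhere}, Math. Ann. \textbf{325} (2003).

\bibitem[Sch23]{Sch23} S. Schr\"oer, \emph{There is no Enriques surface over the integers}, Ann. of Math. \textbf{197} (2023).

\bibitem[Ser58]{Ser58} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico City, 1958.

\end{thebibliography}

\end{document}
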